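\documentclass[a4paper]{article}

\usepackage{amsmath,amsthm,amsfonts}
\usepackage[utf8]{inputenc}

\title{Undirected loop conditions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\var}[1]{\mathcal{#1}}
\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\relstr}[1]{\mathbb{#1}}
\newcommand{\tuple}[1]{\mathbf{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Ol\v s\'ak's classification of undirected loop conditions, including the fact that every non-trivial loop condition yields a term $s$ with $s(x,y,y,z,z,x)=s(y,x,z,y,x,z)$.
\end{abstract}

\section{Introduction}

M. Siggers~\cite{Siggers} discovered that an idempotent locally finite variety which satisfies any non-trivial strong Maltsev condition has a term $s$ with
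$$s(x,y,y,z,z,x)=s(y,x,z,y,x,z).$$
By an example of A. Kazda~\cite{Kazda}, this fails without local finiteness. Nevertheless, M. Ol\v s\'ak~\cite{Olsak} showed that in arbitrary varieties, idempotent or not, the Siggers identity is still the weakest non-trivial identity of its own shape. We use his terminology.

\begin{definition}
Let $x_1,\dots,x_m,y_1,\dots,y_m$ be variables, with $m\geq1$ and repetitions allowed. The corresponding \emph{loop condition} asks a variety for a term $t$ such that
\begin{equation}\label{identity}
t(x_1,\dots,x_m)=t(y_1,\dots,y_m)
\end{equation}
holds identically. Its \emph{digraph} has the occurring variables as vertices and the pairs $(x_i,y_i)$ as edges.
\end{definition}

A condition \emph{implies} another one, which is then called \emph{weaker}, if all varieties satisfying the first satisfy the second. It is \emph{trivial} if all varieties satisfy it. Write $\relstr K_n$ for the digraph on $n$ vertices whose edges are all pairs of distinct vertices. Commutativity has digraph $\relstr K_2$, and the Siggers identity has digraph $\relstr K_3$.

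Ol\v s\'ak's theorem, Theorem~\ref{main} below, says that every non-trivial loop condition implies the Siggers condition, and that the undirected ones are equivalent either to it or to commutativity. The difficulty lies in passing from $\relstr K_{n+1}$ to $\relstr K_n$. In~\cite{Olsak} this step takes three nested primitive positive definitions, three claims about them, and a case analysis. P. Gillibert, J. Jonu\v sas and M. Pinsker~\cite{GJP} found a shorter argument, based on one auxiliary relation on pairs, which also handles longer chains of identities. As we recall it, their reduction needs $n\geq4$, so it stops one step before the Siggers identity.

Our contribution is the proof of Proposition~\ref{cliques}, which treats all $n\geq3$ alike and uses no auxiliary relation. Given $n$ pairwise adjacent vertices of a compatible graph, we write down $n+1$ pairwise adjacent vertices. The only combinatorial fact needed is that
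$$
a\neq b,\quad c\neq d,\quad (a,b)\neq(c,d)
\qquad\text{imply}\qquad
\{b,c\}\not\subseteq\{a,d\}.
$$
Gaining room by passing from vertices to pairs is an idea of~\cite{Olsak}, and letting the two coordinates of a pair become two vertices of the larger clique follows~\cite{GJP}. The new ingredient is the crosswise grouping of $a,b,c,d$. The other steps are standard, and we prove them too.

\section{Preliminaries}

A \emph{digraph} is a pair $\relstr G=(A,E)$ with $E\subseteq A^2$. When $E$ is symmetric, we call $\relstr G$ \emph{undirected}, or a \emph{graph}. An edge $(a,a)$ is a \emph{loop}. We write $\relstr H\to\relstr G$ if there is a homomorphism, that is, an edge-preserving map, from $\relstr H$ to $\relstr G$.

The digraph $(A,E)$ is \emph{compatible} with an algebra $\alg A$ on $A$ if $E$ is a subuniverse of $\alg A^2$. In other words, a term operation applied coordinate-wise to edges returns an edge. For a variety $\var V$, a \emph{$\var V$-digraph} (\emph{$\var V$-graph}) is a digraph (graph) compatible with some algebra in $\var V$.

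The following link between identities and loops goes back to~\cite{Siggers}; see also~\cite[Proposition~1]{Olsak}.

\begin{proposition}\label{loops}
A variety $\var V$ satisfies a loop condition with digraph $\relstr H$ if and only if every $\var V$-digraph $\relstr G$ with $\relstr H\to\relstr G$ has a loop. If $\relstr H$ is a graph, it suffices to test $\var V$-graphs.
\end{proposition}

\begin{proof}
If $t$ satisfies~\eqref{identity}, then applying $t$ to the images in $\relstr G$ of the edges $(x_i,y_i)$ gives a loop.

Conversely, let $\alg F$ be the $\var V$-free algebra on the vertices of $\relstr H$, and put
$$
E=\bigl\{\bigl(t(x_1,\dots,x_m),\,t(y_1,\dots,y_m)\bigr): t\text{ is an $m$-ary term}\bigr\}\subseteq F^2.
$$
This is the subuniverse generated by the pairs $(x_i,y_i)$. Hence $(F,E)$ is a $\var V$-digraph, $\relstr H\to(F,E)$, and $E$ is symmetric if $\relstr H$ is a graph. A loop in $E$ is an equality~\eqref{identity} in the free algebra, and thus an identity of $\var V$.
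\end{proof}

So a loop condition is determined up to equivalence by its digraph $\relstr H$, and we call it the \emph{condition $\relstr H$}. Composing homomorphisms gives the next statement.

\begin{corollary}\label{homo}
If $\relstr H\to\relstr H'$, then the condition $\relstr H$ implies the condition $\relstr H'$.
\end{corollary}

\section{Undirected case}

Two implications are needed besides Corollary~\ref{homo}: from the triangle to odd cycles, and from large cliques to the triangle. The first uses the classical device of replacing edges by walks of a fixed odd length, found in the work of Hell and Ne\v set\v ril~\cite{HN} and also in~\cite{Olsak}.

\begin{proposition}\label{cycles}
The condition $\relstr K_3$ implies the condition $\relstr H$ for every non-bipartite graph $\relstr H$.
\end{proposition}

\begin{proof}
Let $\var V$ satisfy the condition $\relstr K_3$, and let $\relstr G$ be a $\var V$-graph with $\relstr H\to\relstr G$. Then $\relstr G$ has a closed walk of odd length. Take a shortest one, $v_0,v_1,\dots,v_l=v_0$. By Proposition~\ref{loops}, we have to show that $l=1$.

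Suppose that $l\geq3$. Join two vertices in a new graph $\relstr G'$ if $\relstr G$ has a walk of length exactly $l-2$ between them. This is a $\var V$-graph, since operations can be applied to walks position by position. It contains the edge $(v_2,v_0)$ and, as $l-2$ is odd, all edges of $\relstr G$. Thus $v_0,v_1,v_2$ give $\relstr K_3\to\relstr G'$, and $\relstr G'$ has a loop. This is a closed walk of length $l-2$ in $\relstr G$, a contradiction.
\end{proof}

\begin{proposition}\label{cliques}
For $n\geq3$, the condition $\relstr K_{n+1}$ implies the condition $\relstr K_n$.
\end{proposition}

\begin{proof}
Let $t$ be a term of $\var V$ satisfying an identity~\eqref{identity} with digraph $\relstr K_{n+1}$, and let $\relstr G$ be a $\var V$-graph with a homomorphism from $\relstr K_n$. By Proposition~\ref{loops} we need a loop in $\relstr G$, and for this it is enough to prove $\relstr K_{n+1}\to\relstr G$. We may assume that the image $K$ of $\relstr K_n$ has $n$ elements, as otherwise it already contains a loop. By compatibility,
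\begin{equation}\tag{$*$}\label{rule}
\text{$t(\tuple p)$ and $t(\tuple q)$ are adjacent if $\tuple p,\tuple q\in K^m$ differ in every coordinate.}
\end{equation}

Label the $n+1$ variables injectively by ordered pairs of distinct elements of $K$. This is possible because $n(n-1)\geq n+1$. Let $(a_i,b_i)$ be the label of $x_i$ and $(c_i,d_i)$ the label of $y_i$, and write $\tuple a=(a_1,\dots,a_m)$ and so on. Substituting into~\eqref{identity} the first entries of the labels, and then the second entries, we get two vertices with two expressions each:
$$
u=t(\tuple a)=t(\tuple c),\qquad v=t(\tuple b)=t(\tuple d).
$$
For every $i$, choose
$$
e_i\in\{b_i,c_i\}\setminus\{a_i,d_i\}
\qquad\text{and distinct}\qquad
f_i^1,\dots,f_i^{n-2}\in K\setminus\{b_i,c_i\}.
$$
The element $e_i$ exists because $x_i$ and $y_i$ have different labels: either $c_i\neq a_i$ and we can take $c_i$, or $b_i\neq d_i$ and we can take $b_i$.

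Now any two entries of the list
$$
u,\quad v,\quad t(\tuple e),\quad t(\tuple f^1),\ \dots,\ t(\tuple f^{n-2})
$$
are adjacent. Indeed, \eqref{rule} applies to the following pairs of tuples, where $j\neq k$.
$$
\begin{array}{c|ccc}
 & v & t(\tuple e) & t(\tuple f^j)\\ \hline
u & \tuple a,\tuple b & \tuple a,\tuple e & \tuple c,\tuple f^j\\
v & & \tuple d,\tuple e & \tuple b,\tuple f^j\\
t(\tuple e) & & & \tuple e,\tuple f^j\\
t(\tuple f^k) & & & \tuple f^k,\tuple f^j
\end{array}
$$
The list has $n+1$ entries, so $\relstr K_{n+1}\to\relstr G$.
\end{proof}

\begin{figure}[!ht]
$$
\begin{array}{c|ccc|ccc|ccc|ccc}
\tuple a   &1&1&1&1&1&1&2&2&2&2&2&2\\
\tuple b   &2&2&2&3&3&3&1&1&1&3&3&3\\ \hline
\tuple c   &1&2&2&1&2&2&1&1&2&1&1&2\\
\tuple d   &3&1&3&2&1&3&2&3&3&2&3&1\\ \hline
\tuple e   &2&2&2&3&2&2&1&1&1&1&1&3\\
\tuple f^1 &3&3&3&2&1&1&3&3&3&2&2&1
\end{array}
$$
\caption{The tuples for $K=\{1,2,3\}$ and the labels $(1,2)$, $(1,3)$, $(2,1)$, $(2,3)$.}
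\end{figure}

The crosswise grouping is what lets the argument reach the triangle. Had we asked for $e_i\in\{c_i,d_i\}\setminus\{a_i,b_i\}$, a pair and its reverse could not both be labels, and a triangle would offer only three labels for four variables.

\begin{theorem}[Ol\v s\'ak~\cite{Olsak}]\label{main}
The loop conditions given by graphs fall into exactly three equivalence classes, according to whether the graph
\begin{enumerate}
\item[(1)] is bipartite,
\item[(2)] is loopless and not bipartite, or
\item[(3)] has a loop.
\end{enumerate}
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ hold, and the conditions in (3) are trivial. Those in (2) are non-trivial and follow from every non-trivial loop condition, directed or not.
\end{theorem}

\begin{proof}
If the digraph of a condition has a loop $(x_i,y_i)$, then the $i$-th projection satisfies~\eqref{identity}. If it has none, the condition fails in the variety of sets, whose only terms are projections. So the non-trivial conditions are exactly the loopless ones, and (3) is an equivalence class implied by the others.

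Every finite loopless digraph maps homomorphically to some $\relstr K_n$ with $n\geq3$. By Corollary~\ref{homo} and repeated use of Proposition~\ref{cliques}, its condition implies the condition $\relstr K_3$, and hence, by Proposition~\ref{cycles}, every condition in (2). In particular, the conditions in (2) are equivalent to each other and follow from those in (1). A bipartite graph with an edge has homomorphisms to and from $\relstr K_2$, so all conditions in (1) are equivalent to commutativity.

It remains to see that (2) does not imply (1). Take the variety generated by $\{0,1\}$ with the operation $x+y+z$ modulo~$2$. The term $s(z_1,\dots,z_6)=z_1+z_3+z_5$ satisfies the Siggers identity. Every term operation is a sum of an odd number of distinct variables, so the binary ones are projections and none is commutative.
\end{proof}

The arXiv version of~\cite{Olsak} separates (2) from (1) by the operation $m(x,y,z)=x+y-z$ modulo~$3$. We have changed the example because that algebra has the commutative term $m(x,x,y)=2x+2y$.

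\section{Directed case}

Theorem~\ref{main} allows a directed condition as a hypothesis, but its conclusions are undirected. Ol\v s\'ak later proved~\cite{Strong} that every non-trivial loop condition also implies the condition of each strongly connected digraph of algebraic length one, that is, one with no homomorphism to a directed cycle of length at least two. We do not reprove this extension. Its proof starts from the undirected theorem, so the argument above can serve as its first step.

\end{document}
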